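\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\em Proof. }}{\hspace*{\fill}$\rule{1.2ex}{1.4ex}$\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bul}[1]{\medskip\noindent$\bullet$\quad{\bf #1}\quad}
\newcommand{\cir}[1]{\medskip$\circ$\quad{\it #1}\quad}
\begin{document}

\title{\bf Global Well-posedness of the Three-Dimensional Fifth Order Kadomtsev-Petviashvili I Equation in Anisotropic Sobolev Spaces with Subcritical Indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the real valued fifth order Kadomtsev-Petviashvili I equation on $\R^3$ is globally well-posed, for data of any size, in $H^{s_1,s_2}$ with $s_1>-1/2$ and $s_2\ge0$. The index $-1/2$ is the scaling exponent. Moreover, the $H^{s_1,0}$ norm of every solution grows more slowly than any positive power of time. This improves Herr-Sanwal-Schippa's local result for $s_1,s_2>1/2$ and settles the three-dimensional form of Saut-Tzvetkov's $L^2$-data conjecture.
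\end{abstract}

\section{Introduction}

Consider the initial value problem (IVP) of the real valued fifth order Kadomtsev-Petviashvili I (KP-I) equation, with $\alpha\in\R$ and $(x,y)\in\R\times\R^2$:
\begin{equation}\label{KP}
\left\{\begin{array}{l}
\partial_tu+\alpha\partial_x^3u+\partial_x^5u+\partial_x^{-1}\Delta_yu+u\partial_xu=0,\\
u(0,x,y)=\phi(x,y).
\end{array}\right.
\end{equation}
For one transverse variable, Saut and Tzvetkov \cite{ST} conjectured global well-posedness for $L^2$ data, and Li and Xiao \cite{LX} proved it. For two transverse variables, the best result we know is \cite[Theorem 1.2]{HSS}. It concerns the spaces $H^{s_1,s_2}(\R^3)$ with norm $\|\la\xi\ra^{s_1}\la\eta\ra^{s_2}\hat\phi(\xi,\eta)\|_{L^2}$, where $\la\cdot\ra=(1+|\cdot|^2)^{1/2}$.

\medskip
\noindent{\bf Herr-Sanwal-Schippa's Theorem}\ {\it For $\alpha=0$ and $s_1,s_2>1/2$, the IVP (\ref{KP}) is locally well-posed in $H^{s_1,s_2}(\R^3)$, with a real analytic flow map.}
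\medskip

This range does not contain the conserved $L^2$ norm. On the other hand, the function
\begin{equation}\label{scale}
u^\lambda(t,x,y)=\lambda^4u(\lambda^5t,\lambda x,\lambda^3y)
\end{equation}
solves (\ref{KP}) with $\alpha\lambda^2$ in place of $\alpha$, and the norm left invariant is that of $\dot H^{-1/2,0}$. This leads to the following question.

\medskip
\noindent{\bf The Three-Dimensional Problem}\ {\it Is the IVP (\ref{KP}) globally well-posed in $L^2(\R^3)$? If so, does this remain true in $H^{s,0}(\R^3)$ for all $s>-1/2$?}
\medskip

By a solution we mean a solution of the Duhamel equation that belongs, on bounded time intervals, to the Bourgain space $X^{s_1,s_2}_{b_+}\subset C_tH^{s_1,s_2}$ of Section 2. No zero mass condition is needed for this. Well-posedness means existence, uniqueness in that class and continuous dependence on the data. We answer both questions affirmatively.

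\begin{theorem}\label{main}
Let $\alpha\in\R$, $s_1>-1/2$ and $s_2\ge0$.

{\rm(i)} The IVP (\ref{KP}) is globally well-posed for real $\phi\in H^{s_1,s_2}(\R^3)$. The flow map is real analytic on every bounded time interval.

{\rm(ii)} For every $\theta>0$ there is $C=C(\alpha,s_1,\theta,\|\phi\|_{H^{s_1,0}})$ such that
$$\|u(t)\|_{H^{s_1,0}}\le C\la t\ra^\theta\quad\hbox{for all }t\in\R.$$

{\rm(iii)} If $s<-1/2$ and $T>0$, the flow map has no $C^2$ extension from a neighborhood of $0$ in $H^{s,0}$ to $C([-T,T];H^{s,0})$.
\end{theorem}

Three observations put this theorem in context.

\bul{Observation 1} In the plane, the work of \cite{ST,CLM,LX} was continued to some negative indices in \cite{GHF,LYZ}. Those results stay well above the planar scaling index $-2$. In three dimensions, Koch and Li \cite{KL} treated small critical data for the third order KP-II equation, which has no three-wave resonances. We know of no earlier large data global result for (\ref{KP}) in the literature. The equation is not known to be integrable, and for $\alpha<0$ it has solitary waves \cite{dBS}, so solutions need not decay. The endpoint $s_1=-1/2$ is left open here.

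\bul{Observation 2} The dispersive function is $\omega(\xi,\eta)=\xi^5-\alpha\xi^3+|\eta|^2/\xi$. Call $p=\eta/\xi$ the {\it slope} of a frequency. If $(\xi,\eta)=(\xi_1-\xi_2,\eta_1-\eta_2)$, the resonance function is
\begin{equation}\label{res}
\begin{split}
R&=\omega(\xi_1,\eta_1)-\omega(\xi_2,\eta_2)-\omega(\xi,\eta)
=\frac{\xi_1\xi_2}{\xi}\big(\xi^2\Lambda-|p_1-p_2|^2\big),\\
\Lambda&=5(\xi_1^2-\xi_1\xi_2+\xi_2^2)-3\alpha .
\end{split}
\end{equation}
It vanishes on a hypersurface. High frequencies can therefore feed mass resonantly into the large low frequency part of the solution. Adding up this transfer over the steps of the local theory loses too much when $s_1$ is close to $-1/2$.

We estimate the transfer on long intervals instead. A high frequency wave is a superposition of plane waves, and each of these outruns all low frequencies, whatever their slopes. This gives a Morawetz estimate that is quadratic in the low frequency part. The resonant interaction, however, is linear in that part. We bridge this gap by dividing by $R-\mu+i$, {\it across} the resonant set. The resulting operator is diagonalized by a Hankel function, and the curvature of $\xi\sqrt\Lambda$ gives it the decay needed to apply the Morawetz estimate with only a logarithmic loss.

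\bul{Observation 3} Several of the tools have well-known sources. Almost conservation of a truncated norm goes back to \cite{Bou,CKSTT}, normal forms to \cite{Sha}, and weighted mass identities to \cite{Ka}. Bilinear estimates were derived from interaction Morawetz identities in \cite{PV,IT}. Loomis-Whitney type estimates were used for the planar KP-I equations in \cite{IKT,SS}. Our induction is in the spirit of Dodson's long-time Strichartz estimates \cite{Dod}. The closest result is that of Su and Zhao \cite{SZ}, who reach all $s>1/2$ for the defocusing cubic Schr\"odinger equation on $\R^3$ by long-time bilinear estimates and an induction on frequency thresholds; see also \cite{MMSZ}. Their equation has a global Morawetz bound and no quadratic terms. Neither is true of (\ref{KP}).

\medskip
Section 2 contains the linear estimates and Section 3 the bilinear estimates. Section 4, the main part of the paper, proves the long time bounds. Theorem \ref{main} is deduced in Section 5.

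\section{Linear Estimates}

Fix $0<r<1/2$ and set
$$\delta=\tfrac12-r,\qquad\epsilon=\tfrac{\delta}{10},\qquad b_-=\tfrac12-\tfrac{\epsilon}{50},\qquad b_+=\tfrac12+\tfrac{\epsilon}{100}.$$
Unless stated otherwise, implicit constants may depend on $r$ but not on $\alpha$. Put $N_\alpha=C_1\la\alpha\ra^{1/2}$, where $C_1$ is a large absolute constant. We write $\|\cdot\|_2$ for the spatial $L^2$ norm and $\iint_I$ for integration over $I\times\R^3$.

The {\it spectrum} of a function is the support of its Fourier transform in $x$. Let $\psi$ be smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, with $0\le\psi\le1$. For $N\in2^{\mathbb Z}$, let $P_{\le N}$ have symbol $\psi(\xi/N)$ and let $P_N=P_{\le N}-P_{\le N/2}$, with symbol $\psi_N$. We abbreviate $u_N=P_Nu$ and $u_{\le N}=P_{\le N}u$.

Let $\cL=\partial_t+i\omega(D)$ and $S(t)=e^{-it\omega(D)}$, so that (\ref{KP}) reads $\cL u=-\frac12\partial_x(u^2)$. A {\it free wave} is a function $S(t)\phi$, possibly complex valued. Any $z$ can be written as $z=\int e^{i\nu t}S(t)\phi_\nu\,d\nu$, and $\nu$ is called the {\it modulation}. The Bourgain norms are
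$$\|z\|^2_{X^{s_1,s_2}_b}=\int\la\nu\ra^{2b}\|\phi_\nu\|^2_{H^{s_1,s_2}}\,d\nu,\qquad X_b=X_b^{0,0},$$
and $X_b(I)$ denotes the space of restrictions to $I$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{transfer}
\int_{|\nu|\ge\Theta}\|\phi_\nu\|_2\,d\nu\lesssim\la\Theta\ra^{\frac12-b_+}\|z\|_{X_{b_+}}\qquad(\Theta\ge0).
\end{equation}
Thus estimates for modulated free waves transfer to $X_{b_+}$.

\begin{prop}[\cite{GTV,Tao}]\label{lin}
If $t_0\in I$ and $|I|\le1$, then $1_I$ is a uniformly bounded multiplier on $X_{\pm b_-}$, and
$$\sup_I\|z(t)\|_2+\|1_Iz\|_{X_{b_-}}\lesssim\|z\|_{X_{b_+}(I)}\lesssim\|z(t_0)\|_2+|I|^{\frac{\epsilon}{100}}\|1_I\cL z\|_{X_{-b_-}}.$$
\end{prop}

\begin{prop}\label{stri}
If $z_1,z_2$ have spectra in $|\xi|\lesssim N$, and $M\lesssim N$, then
\begin{align}
\|P_{\le M}(z_1z_2)\|_{L^2_{t,x,y}}+\|(P_{\le M}z_1)z_2\|_{L^2_{t,x,y}}&\lesssim(MN)^{\frac12}\|z_1\|_{X_{b_+}}\|z_2\|_{X_{b_+}},\label{L2}\\
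\|P_{\le M}(z_1z_2)\|_{L^{4/3}_tL^2_{x,y}}&\lesssim(MN)^{\frac12}\|z_1\|_{X_{2/5}}\|z_2\|_{X_{2/5}}.\label{crude}
\end{align}
For free waves, (\ref{L2}) holds with the $L^2$ norms of the data on the right.
\end{prop}

\begin{proof}
For fixed $\xi$, $S(t)$ is a unimodular factor times the planar Schr\"odinger group at time $t/\xi$. The Strichartz, Plancherel and Minkowski inequalities give
$$\|S(t)P_{\le N}\phi\|_{L^q_tL^\rho_yL^2_x}\lesssim N^{1/q}\|\phi\|_2\quad\hbox{for }(q,\rho)=(4,4),\ (3,6).$$
The first pair, Bernstein's inequality in $x$ and (\ref{transfer}) give (\ref{L2}). Interpolating the second pair with $X_0=L^2$ gives $\|z_j\|_{L^{8/3}_tL^4_yL^2_x}\lesssim N^{1/4}\|z_j\|_{X_{2/5}}$, and hence (\ref{crude}).
\end{proof}

For $p\in\R^2$ put $x_p=x+p\cdot y-|p|^2t$. The Galilean change of variables $(x,y)\mapsto(x_p,y-2pt)$ preserves the equation, the projections $P_N$ and the norms $X_b$.

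A {\it line wave of frequency $N$} is an $L^2(\R)$ solution $Z(t,\sigma)$ of $(\partial_t+\alpha\partial_\sigma^3+\partial_\sigma^5)Z=0$ with spectrum in $N/4\le|\xi|\le4N$. Suppose $\phi$ has spectrum in this set. Put $f(\xi,p)=|\xi|\hat\phi(\xi,\xi p)$, and let $Z_p$ be the line wave with $\hat Z_p(0)=f(\cdot,p)$. Since $d\eta=\xi^2dp$, we have, up to constant factors,
\begin{equation}\label{plane}
S(t)\phi=\int_{\R^2}(|D_\sigma|Z_p)(t,x_p)\,dp,\qquad\int_{\R^2}\|Z_p\|_2^2\,dp=\|f\|_{L^2}^2=\|\phi\|_2^2.
\end{equation}

We next construct weights from line waves. Fix a dyadic $\kappa\ge N_\alpha$ and a large absolute dyadic constant $\Gamma$. Let $\chi(x)=\kappa\chi_1(\kappa x)$, where
$$\chi_1(x)=c\sum_\pm(x\pm\tfrac\pi2)^{-2}\sin^2\big(\tfrac12(x\pm\tfrac\pi2)\big),\qquad\int\chi_1=1.$$
Then $\chi_1\sim\la x\ra^{-2}$, $|\chi'|\lesssim\kappa\chi$, and $\chi$ has spectrum in $|\xi|\le\kappa$. If $\vartheta$ is the convolution of $\chi$ with a nonnegative function, then $\vartheta(x+h)\lesssim\la\kappa h\ra^2\vartheta(x)$. Hence, for $L\ge\kappa$,
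\begin{equation}\label{bern}
\|\partial_xg\|_{L^2(\vartheta)}\lesssim L\|g\|_{L^2(\vartheta)}\quad\hbox{if $g$ has spectrum in }|\xi|\le4L.
\end{equation}
The reverse inequality holds if the spectrum lies in $|\xi|\sim L$.

For $L\ge\kappa$, an {\it $L$-weight} is either the constant $1$ or a function
$$a(t,x,y)=\int_{-\infty}^{x_p}\chi*|Z(t)|^2\,d\sigma,$$
where $p\in\R^2$ and $Z$ is a line wave of frequency $N\ge\Gamma L$ with $\|Z\|_2=1$. We always compute with $a$ in the Galilean frame where $p=0$. Clearly $0\le a\le1$, $0\le a_x\lesssim\kappa$, and $a$ has spectrum in $|\xi|\le\kappa$. The flux
$$j(g,h)=\sum_{l=0}^4(-1)^l\partial_x^{4-l}g\,\partial_x^lh+\alpha\sum_{l=0}^2(-1)^l\partial_x^{2-l}g\,\partial_x^lh$$
satisfies $\partial_xj(g,h)=h(\partial_x^5+\alpha\partial_x^3)g+g(\partial_x^5+\alpha\partial_x^3)h$. Integration by parts, (\ref{bern}) and its reverse yield
\begin{equation}\label{speed}
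-a_t=\chi*j(Z,\bar Z)=5\chi*|Z_{xx}|^2+O(\kappa N^3)a_x\gtrsim N^4a_x .
\end{equation}
The constants in (\ref{bern}) and (\ref{speed}) are absolute. For a given weight and time interval define
$$\cE(w)=\iint_I\big(|a_t||w|^2+a_x|\partial_x^{-1}\nabla_yw|^2\big).$$

\begin{prop}\label{weight}
Let $a$ be an $L$-weight and $|I|\le1$. For sufficiently regular $w,\zeta$ with spectra in $|\xi|\le4L$,
\begin{equation}\label{ident}
\Big[\int aw\zeta\Big]_{\partial I}=\iint_Ia(\zeta\cL w+w\cL\zeta)-\mathcal B(w,\zeta),
\end{equation}
where $|\mathcal B(w,\zeta)|\le2\cE(w)^{1/2}\cE(\zeta)^{1/2}$, and $\mathcal B(w,w)\ge\frac12\cE(w)$ for real $w$. If $\zeta$ has spectrum in $|\xi|\le2L$, then
\begin{equation}\label{mult}
\cE(\zeta)^{1/2}+\|1_Ia\zeta\|_{X_{b_-}}\lesssim\|\zeta\|_{X_{b_+}(I)}.
\end{equation}
\end{prop}

\begin{proof}
Integration by parts gives (\ref{ident}) with
$$\mathcal B(w,\zeta)=\iint_I\big(|a_t|w\zeta+a_x\,\partial_x^{-1}\nabla_yw\cdot\partial_x^{-1}\nabla_y\zeta-a_xj(w,\zeta)\big).$$
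By (\ref{bern}) and (\ref{speed}), the last term is $O(\Gamma^{-4})\cE(w)^{1/2}\cE(\zeta)^{1/2}$. This proves the bounds for $\mathcal B$. Applied to the real and imaginary parts of a free wave, they give $\cE(S(t)\phi)\le2\|\phi\|_2^2$. The first part of (\ref{mult}) now follows from (\ref{transfer}).

For the second part put $A(t)=1_I(t)S(-t)a(t)S(t)$, and let $\phi$ have spectrum in $|\xi|\le2L$. Suppose $t,t+h\in I$ and apply (\ref{ident}) to two free waves. By duality, $\|(A(t+h)-A(t))\phi\|_2^2$ is at most a constant times the part of $\cE(S(\cdot)\phi)$ between $t$ and $t+h$. Only one of $t,t+h$ lies in $I$ on a set of measure at most $2|h|$. Hence
$$\int\|(A(t+h)-A(t))\phi\|_2^2\,dt\lesssim|h|\,\|\phi\|_2^2.$$
Write $\tilde\zeta(t)=S(-t)\zeta(t)=\int e^{i\nu t}\phi_\nu\,d\nu$. Minkowski's inequality and (\ref{transfer}) give
$$\|(A\tilde\zeta)(\cdot+h)-A\tilde\zeta\|_{L^2}\lesssim\|\tilde\zeta(\cdot+h)-\tilde\zeta\|_{L^2}+|h|^{1/2}\|\zeta\|_{X_{b_+}}.$$
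Since $b_-<1/2$, the description of $H^{b_-}_t$ by differences completes the proof.
\end{proof}

\section{Bilinear Estimates}

We use the nonlinear Loomis-Whitney inequality of Bennett, Carbery and Wright \cite{BCW} in the following form. Let $\Pi_0,\Pi_1,\Pi_2$ be submersions from a unit ball of $\R^3$ to $\R^2$ with $C^3$ norms at most $A$. Let $V_j$ be the cross product of the rows of $d\Pi_j$, and suppose $|\det(V_0,V_1,V_2)|\ge1/A$ at the center. Then, on a concentric ball $U$ whose radius depends only on $A$,
\begin{equation}\label{BCW}
\int_U\prod_j|g_j\circ\Pi_j|\le C(A)\prod_j\|g_j\|_{L^2(\R^2)}.
\end{equation}

\begin{prop}\label{LW}
Let $N\ge N_\alpha$ and $M\lesssim N$. Let $z_j=S(t)\phi_j$, where $\phi_0$ has spectrum in $|\xi|\sim M$ and $\phi_1,\phi_2$ have spectra in $|\xi|\sim N$. There is $c_1>0$ such that, for $|\mu|\le c_1MN^4$,
$$\Big|\iint_\R e^{i\mu t}z_0z_1z_2\Big|\lesssim N^{-3/2}\prod_j\|\phi_j\|_2.$$
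\end{prop}

\begin{proof}
After splitting signs, permuting and conjugating, we may assume $\xi_1=\xi_0+\xi_2$, where $\xi_0\sim M$ and $\xi_1,\xi_2\sim N$ are positive. The time integral produces the measure $\delta(R-\mu)$, with $R$ as in (\ref{res}) and $\xi=\xi_0$. Put
$$\gamma=\gamma(\xi_0,\xi_2)=\big(\Lambda-\mu/(\xi_0\xi_1\xi_2)\big)^{1/2}\sim N.$$
With $\partial_j=\partial/\partial\xi_j$, we have $|\partial_0^l\partial_2^n\gamma|\lesssim N^{1-n}M^{-l}$. On $R=\mu$ there is a unit vector $e$ such that $p_1=p_2+\xi_0\gamma e$ and $p_0=p_2+\xi_1\gamma e$. Let $f_j$ be the moduli of the functions associated with $\phi_j$ in (\ref{plane}). The Jacobians cancel, and we have to bound
$$\int_{S^1}de\int f_0(\xi_0,p+\xi_1\gamma e)\,f_1(\xi_1,p+\xi_0\gamma e)\,f_2(\xi_2,p)\,d\xi_0\,d\xi_2\,dp .$$

Fix a line $\ell\subset\R^2$ of direction $e$, with coordinate $\pi$, and restrict $p$ to $\ell$. Cut the $(\xi_0,\xi_2,\pi)$ space into cells of size $cM\times cM\times cMN$, with $c$ small. On a cell where $\xi_2$ is near $n$, consider
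$$\Pi_0=\big(\xi_0,\ \pi+\xi_1\gamma-(\xi_1\gamma)|_{\xi_2=n}\big),\qquad\Pi_1=(\xi_0+\xi_2,\ \pi+\xi_0\gamma),\qquad\Pi_2=(\xi_2,\pi).$$
The subtraction in $\Pi_0$ is a measure preserving shear of the target. Measure the $\xi_j$ in units of $M$ and $\pi$ in units of $MN$. Up to additive constants, the maps are then bounded in $C^3$, and
$$N|\det(V_0,V_1,V_2)|=\big|\partial_2(\xi_1\gamma)+(\partial_0-\partial_2)(\xi_0\gamma)\big|=\big|2\gamma+(\xi_0\partial_0+\xi_2\partial_2)\gamma\big|\gtrsim N.$$
The last step holds because $(\xi_0\partial_0+\xi_2\partial_2)\gamma^2=2(\Lambda+3\alpha)+3\mu/(\xi_0\xi_1\xi_2)>0$.

By (\ref{BCW}), a cell contributes at most a constant times $M^3N(M^2N)^{-3/2}=N^{-1/2}$ times the $L^2$ norms of the $f_j$ on its three images. The images for $f_1$ have bounded overlap, and so do those for $f_2$. The slopes in the image for $f_0$ are at distance $\gtrsim N^2$ from those in the image for $f_2$. Put $\varrho_j(p)=\int f_j^2\,d\xi$. By Cauchy-Schwarz, the line $\ell$ contributes
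$$\lesssim N^{-1/2}\Big(\int_\ell\varrho_1\Big)^{1/2}\Big(\int_\ell\int_\ell1_{|p-p'|\gtrsim N^2}\,\varrho_0(p)\varrho_2(p')\Big)^{1/2}.$$
Now integrate over all oriented lines and use Cauchy-Schwarz again. Polar coordinates give
$$\int d\ell\int_\ell\int_\ell G(p,p')=2\int_{\R^4}\frac{G(p,p')}{|p-p'|}\,dp\,dp',$$
which supplies the remaining factor $N^{-1}$.
\end{proof}

\begin{theorem}\label{tri}
If $N\ge N_\alpha$ and one of $z_0,z_1,z_2$ has spectrum in $|\xi|\ge N/2$, then
\begin{equation}\label{trilin}
\Big|\iint_\R z_0z_1z_2\Big|\lesssim N^{-\frac32+\epsilon}\prod_j\|z_j\|_{X_{b_-}}.
\end{equation}
Moreover,
\begin{equation}\label{bilin}
\|\partial_x(uv)\|_{X^{-r,0}_{-b_-}}\lesssim\la\alpha\ra^{3/2}\|u\|_{X^{-r,0}_{b_-}}\|v\|_{X^{-r,0}_{b_-}}.
\end{equation}
\end{theorem}

\begin{proof}
Consider dyadic pieces whose two largest frequencies are $\sim N$ and whose smallest is $M$. We first obtain the constant $N^{-3/2}$ with the norms $X_{b_+}$. If all three modulations are at most $c_1MN^4/3$, use (\ref{transfer}) and Proposition \ref{LW}. Otherwise one factor has $L^2$ norm $\lesssim(MN^4)^{-1/2}$ times its $X_{b_+}$ norm, and (\ref{L2}) applies to the other two.

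With the norms $X_{2/5}$ the constant is $(MN)^{1/2}$, by (\ref{crude}) and $X_{2/5}\subset L^4_tL^2$. Interpolate with the parameter
\begin{equation}\label{theta}
\theta_0=\frac{b_+-b_-}{b_+-2/5}\le\frac{3\epsilon}{10}.
\end{equation}
With the norms $X_{b_-}$ this gives the constant $(M/N)^{\theta_0/2}N^{-3/2+\epsilon}$. Summing over $M$ and over the largest frequency proves (\ref{trilin}).

For (\ref{bilin}) use duality. If the largest frequency is $N\ge N_\alpha$, the derivative and the weights cost at most $N^{1+r}$. Then (\ref{trilin}) leaves the summable factor $N^{\epsilon-\delta}$. If all frequencies are $\lesssim N_\alpha$, then (\ref{crude}) gives the constant $N_\alpha^{2+2r}\le N_\alpha^3$.
\end{proof}

Call a real solution {\it regular} if $u$ and $\partial_x^{-1}\nabla_yu$ are continuous in time with values in $H^\infty(\R^3)$.

\begin{prop}\label{local}
Let $s_1\ge-r$ and $s_2\ge0$. The IVP (\ref{KP}) is locally well-posed in $H^{s_1,s_2}$, with a real analytic flow map. The solution continues as long as its $H^{-r,0}$ norm stays bounded. It is regular if $\phi$ is real and $\hat\phi\in C_0^\infty(\{\xi\ne0\})$.
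\end{prop}

\begin{proof}
For $(s_1,s_2)=(-r,0)$, Proposition \ref{lin} and (\ref{bilin}) give a contraction on $I$ whenever $|I|^{\epsilon/100}\la\alpha\ra^{3/2}\|\phi\|_{H^{-r,0}}$ is small.

The Bourgain norms depend only on the modulus of the Fourier transform. Since $\la\xi_1+\xi_2\ra^{s_1+r}\lesssim\la\xi_1\ra^{s_1+r}+\la\xi_2\ra^{s_1+r}$, we obtain (\ref{bilin}) with indices $(s_1,0)$, where in each term one factor keeps the indices $(-r,0)$. In the same way we obtain it with indices $(s_1,s_2)$, where one factor keeps $(s_1,0)$. This gives local well-posedness and the continuation criterion, in two steps as in \cite{LX}. The last claim follows from these and from $\cL\partial_x^{-1}\nabla_yu=-\frac12\nabla_y(u^2)$.
\end{proof}

\section{Long Time Estimates}

For dyadic $K\ge1$ put
$$\|\phi\|_{(K)}^2=K^{-2r}\|\phi_{\le K}\|_2^2+\sum_{N>K}N^{-2r}\|\phi_N\|_2^2 .$$

\begin{theorem}\label{apriori}
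Let $s>-r$. There is $K_0=K_0(r,s)$ with the following property. Suppose $K\ge K_0\la\alpha\ra^{1/2}$, $u$ is a regular solution on $[0,T]$ with $T\le1$, and $\|\phi\|_{(K)}\le1$. Then for $0\le t\le T$ we have $\|u(t)\|_{(K)}\le2$ and
\begin{equation}\label{high}
\sum_{N>K}N^{2s}\|u_N(t)\|_2^2\lesssim_s\sum_{N>K}N^{2s}\|\phi_N\|_2^2+K^{2(s+r)}.
\end{equation}
\end{theorem}

By continuity we may assume throughout this section that $\|u(t)\|_{(K)}\le3$ on $[0,T]$. Set
$$J=\lceil500/\epsilon^2\rceil,\qquad\kappa=\Gamma^{-2J-1}K.$$
Since $J$ depends only on $r$, all thresholds $L\in[\kappa,K]$ are comparable to $K$. Thus
\begin{equation}\label{boot}
\|u_{\le L}(t)\|_2\lesssim K^r,\qquad\|u_N(t)\|_2\lesssim N^r\quad(N\ge\kappa).
\end{equation}
We say that $\cP(L,\tau)$ holds if the following two estimates are valid for all $I\subset[0,T]$ with $|I|\le\tau$ and all dyadic $N>L$:
\begin{align}
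\|u_N\|_{X_{b_+}(I)}&\lesssim N^r,\tag{A}\\
\Big|\iint_Ia\,u_{\le L}\,z_1z_2\Big|&\lesssim K^rN^{-\frac32+2\epsilon}\|z_1\|_{X_{b_-}}\|z_2\|_{X_{b_-}}.\tag{B}
\end{align}
In (B), $a$ is any $L$-weight, $z_1$ has spectrum in $N/2\le|\xi|\le2N$, and $z_2$ is arbitrary. By translating $z_1$ and $z_2$, we may convolve $au_{\le L}$ in $x$ with any kernel, at the cost of its $L^1$ norm.

We will show that $\cP(L,\tau)$ implies $\cP(\Gamma^2L,K^\epsilon\tau)$. In the next three propositions we assume $\cP(L,\tau)$ and put
$$L'=\Gamma L\le K,\qquad w=u_{\le L'}.$$
We fix $I\subset[0,T]$ with $|I|\le K^\epsilon\tau$, and divide it into $O(K^\epsilon)$ intervals $I'$ of length at most $\tau$.

\begin{prop}\label{mor}
We have $\big|[\|w\|_2^2]_{\partial I}\big|\lesssim K^{2r-\delta/2}$, and $\cE(w)\lesssim K^{2r}$ for every $L'$-weight $a$. If $g=w$, or $g=P_M(aw)$ with $M\le L'$, then
\begin{equation}\label{Mor}
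\iint_I|g(t,x,y)|^2|Z(t,x_p)|^2\lesssim K^{2r}N^{-4}\|Z\|_2^2
\end{equation}
for every $p\in\R^2$ and every line wave $Z$ of frequency $N\ge\Gamma L'$.
\end{prop}

\begin{proof}
Since $\cL w=-ww_x+\frac12\partial_x(w^2-P_{\le L'}u^2)$, the identity (\ref{ident}) becomes
\begin{equation}\label{id2}
\Big[\int aw^2\Big]_{\partial I}+\mathcal B(w,w)=\frac23\iint_Ia_xw^3-\iint_I\partial_x(aw)\,(w^2-P_{\le L'}u^2).
\end{equation}

\cir{The cubic term.} Use $\|w\|^2_{L^4_y}\lesssim\|w\|_{L^2_y}\|\nabla_yw\|_{L^2_y}$, the Bernstein bound $\|w\|_{L^\infty_xL^2_y}\lesssim K^{1/2+r}$, and (\ref{bern}). They give
$$\int a_x|w|^3\lesssim K^{\frac32+r}\|w\|_{L^2(a_x)}\|\partial_x^{-1}\nabla_yw\|_{L^2(a_x)}.$$
By (\ref{speed}), the cubic term in (\ref{id2}) is $O(K^{-\delta})\cE(w)$.

\cir{The truncation error.} Put $u^\flat=u_{\le L}$, $u^\sharp=u-u^\flat$ and $w^\sharp=w-u^\flat$. Then
$$w^2-P_{\le L'}u^2=2u^\flat w^\sharp+(w^\sharp)^2-P_{\le L'}\big(2u^\flat u^\sharp+(u^\sharp)^2\big).$$
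We pair this, on each $I'$, with the two parts of $\partial_x(aw)$.

Against $\partial_x(au^\flat)$, the projection acts as the identity and the terms containing $u^\flat$ cancel, by inspection of the spectra. What remains are products $u_{N_1}u_{N_2}$ with $N_1\sim N_2$ and $N_j>L$. We bound them by (B), with the weight $a$, and (A).

For the other part, (A) and (\ref{mult}) give $\|1_{I'}\partial_x(aw^\sharp)\|_{X_{b_-}}\lesssim K^{1+r}$. The terms containing $u^\flat$ are bounded by (B) with the weight $1$, and the others by (\ref{trilin}). In all cases the two high frequency factors have comparable frequencies. Summing over $I'$, the last term in (\ref{id2}) is
$$\lesssim K^\epsilon K^{1+r}\sum_{N>L}N^{2r-\frac32+2\epsilon}\lesssim K^{2r-\delta+3\epsilon}\le K^{2r-\delta/2}.$$

\medskip
Taking $a=1$ proves the first claim. For general $a$, the bounds $\mathcal B(w,w)\ge\frac12\cE(w)$ and (\ref{boot}) give $\cE(w)\lesssim K^{2r}$ when $K$ is large. For the weight built from $Z/\|Z\|_2$ and $p$, this and (\ref{speed}) yield
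$$\iint_Iw^2\,(\chi*|Z|^2)(t,x_p)\lesssim K^{2r}N^{-4}\|Z\|_2^2.$$
Finally, $g$ has spectrum in $|\xi|\lesssim\kappa$, so $|g|^2\lesssim\chi*|g|^2$. Thus $|g|^2$ is dominated by an average of $x$-translates of $\chi*w^2$. Translates of line waves are line waves, so (\ref{Mor}) follows.
\end{proof}

The next proposition is the key step. Let $N\ge\Gamma L'$, $N^{-10}\le M\le L'$, $\Theta\ge1$ and $|\mu|\le2\Theta$. Let $z_j=S(t)\phi_j$, $j=1,2$, where $\|\phi_j\|_2=1$ and $\hat\phi_j\in C_0^\infty$ is supported in $N/4\le\xi\le4N$. Denote by $B_m(z_1,\bar z_2)$ the product $z_1\bar z_2$ with the bilinear multiplier $m(p_1-p_2)$ inserted. With $c_0$ small and $C_2$ large absolute constants, we consider two situations:
\begin{itemize}
\item[(R)] $\Theta\le c_0M^2N^3$ and $m=1$;
\item[(N)] $m(q)=1-\psi(|q|/q_0)$, where $q_0=C_2\big(MN+(\Theta M)^{1/2}N^{-1}\big)$.
\end{itemize}

\begin{prop}\label{nf}
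In either situation, let $F=e^{i\mu t}P_MB_m(z_1,\bar z_2)$ and $\Phi=(\cL+1)^{-1}F$. Then
$$\|\Phi\|_{X_{b_+}}\lesssim N^{-\frac32+\frac\epsilon2},\qquad\iint_Iw^2|\Phi|\lesssim K^{2r}N^{-3+\frac\epsilon2}.$$
\end{prop}

\begin{proof}
\cir{The Bourgain norm.} Write $F=\int e^{i\nu t}S(t)F_\nu\,d\nu$. The multiplier $\psi(|p_1-p_2|/q_0)$ is an average, with an integrable weight, of the products $e^{iY\cdot p_1}e^{-iY\cdot p_2}$. So (\ref{L2}) gives $\int\|F_\nu\|_2^2\,d\nu\lesssim MN$.

For $|\nu|\le c_1MN^4/2$ we have $\|F_\nu\|_2\lesssim N^{-3/2}$. In (R) this is Proposition \ref{LW}. In (N) we have $F_\nu=0$ there, because $|R-\mu|\ge MN^4$ on the support of $m$ by (\ref{res}). Therefore
$$\|\Phi\|^2_{X_{b_+}}=\int\la\nu\ra^{2b_+-2}\|F_\nu\|_2^2\,d\nu\lesssim N^{-3}\la MN^4\ra^{2b_+-1},$$
which proves the first estimate.

\cir{Diagonalization.} Put $\xi=\xi_1-\xi_2$. On the frequencies of $F$, the symbol of $\cL+1$ is $-i(R-\mu+i)$, and
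$$R-\mu+i=\frac{\xi_1\xi_2}{\xi}\big(k^2-|p_1-p_2|^2\big),\qquad k^2=\xi^2\Lambda-\frac{(\mu-i)\xi}{\xi_1\xi_2}.$$
Let $Z_{j,p}$ be the line waves associated with $z_j$ in (\ref{plane}). Fix $(t,x,y)$, and let $h_j(\xi_j,Y)$ be the Fourier transform of $(\sigma,p)\mapsto Z_{j,p}(t,\sigma+x_p)$. Since $k$ does not depend on the slopes, Plancherel's theorem in $p$ gives
\begin{equation}\label{diag}
|\Phi(t,x,y)|=c\,\Big|\int_{\R^2}dY\int_{\R^2}\cK_Y(\xi_1,\xi_2)\,h_1(\xi_1,Y)\,\overline{h_2(\xi_2,Y)}\,d\xi_1d\xi_2\Big|,
\end{equation}
where
$$\cK_Y=\xi\,\psi_M(\xi)\,\tilde\psi(\xi_1/N)\,\tilde\psi(\xi_2/N)\,E,\qquad E=\int_{\R^2}\frac{m(q)e^{iq\cdot Y}}{k^2-|q|^2}\,dq.$$
Here $\tilde\psi$ is a cutoff equal to $1$ on $[1/4,4]$ and supported in $[1/8,8]$. Writing $\|\cdot\|$ for the norm of an integral operator on $L^2(\R)$, we claim that
\begin{equation}\label{kernel}
M^{-1}\|\cK_Y\|+\|\partial_{\xi_1}\cK_Y\|+\|\partial_{\xi_2}\cK_Y\|\lesssim N\,l(Y),\qquad l(Y)=1+\log_+\frac1{MN|Y|}.
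\end{equation}

\cir{Proof of (\ref{kernel}) in (N).} Here $|k^2|\le q_0^2/2$ and $|\nabla k^2|\lesssim q_0^2/M$. A dyadic shell $|q|\sim Q\ge q_0$ contributes $O(\min\{1,(Q|Y|)^{-1}\})$ to $E$. Hence
\begin{equation}\label{easy}
|E|\lesssim l(Y),\qquad|\partial_{\xi_j}E|\lesssim M^{-1}.
\end{equation}
Schur's test bounds the left side of (\ref{kernel}) by $O(M\,l(Y))$.

\cir{Proof of (\ref{kernel}) in (R).} Choose the root
$$k=\xi\sqrt\Lambda\,\sqrt{1-\beta},\qquad\beta=\frac{\mu-i}{\xi\xi_1\xi_2\Lambda}=O(c_0M/N).$$
Then $|k|\sim MN$ and $\mathrm{Im}\,k=\xi/(2\xi_1\xi_2\mathrm{Re}\,k)>0$. Each derivative of $k$ or of $\mathrm{Im}\,k$ costs a factor $O(M^{-1})$. Moreover $E=-i\pi^2H_0^{(1)}(k|Y|)$, where $H_0^{(1)}$ is the Hankel function. If $MN|Y|\le1$, then (\ref{easy}) holds and we conclude as before.

Let $MN|Y|\ge1$. For $|v|\gtrsim1$ in the upper half plane, $e^{-iv}H^{(1)}_0(v)$ is a symbol of order $-1/2$. So $\cK_Y$ is $e^{i|Y|\mathrm{Re}\,k}$ times an amplitude of size $M(MN|Y|)^{-1/2}$ that is smooth at scale $M$.

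To study the phase, put $n=(\xi_1+\xi_2)/2$. Then $\Lambda=5n^2+\frac{15}4\xi^2-3\alpha$ and $\partial_{\xi_1}\partial_{\xi_2}=\frac14\partial_n^2-\partial_\xi^2$. A direct computation gives
$$\partial_{\xi_1}\partial_{\xi_2}(\xi\sqrt\Lambda)=-\frac{45\,\xi}{4\sqrt\Lambda}\Big(1+O\Big(\frac{M^2+|\alpha|}{N^2}\Big)\Big).$$
Also,
$$k-\xi\sqrt\Lambda=-\frac{\mu-i}{2\xi_1\xi_2\sqrt\Lambda}+\xi\sqrt\Lambda\,O(\beta^2).$$
The first term on the right has size $O(c_0M^2)$ and is smooth at scale $N$. The second has size $O(c_0^2M^3/N)$ and is smooth at scale $M$. Their second derivatives are therefore $O(c_0M/N)$. We conclude that
$$|\partial_{\xi_1}\partial_{\xi_2}\mathrm{Re}\,k|\sim M/N,$$
and that each further derivative costs $O(M^{-1})$.

Cut the support of $\cK_Y$ into squares of side $cM$. They lie along the diagonal, so the corresponding operators are almost orthogonal. Rescale each square, and remove from the phase the terms depending on one variable only. We now use H\"ormander's theorem \cite{Hor}: an operator with phase $\lambda\varphi$ and compactly supported amplitude has norm $O(\lambda^{-1/2})$ if $|\partial_1\partial_2\varphi|\sim1$, uniformly for phases and amplitudes bounded in $C^\infty$. With $\lambda=|Y|M^3/N$ it gives
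$$\|\cK_Y\|\lesssim M\cdot M(MN|Y|)^{-1/2}\big(|Y|M^3/N\big)^{-1/2}=|Y|^{-1}.$$
(For $\lambda\le1$ this follows from Schur's test.) Differentiating $\cK_Y$ multiplies the amplitude by $O(N|Y|)$. This proves (\ref{kernel}).

\cir{Conclusion.} Let $W=M^{-1}+|\sigma|$, acting on functions of $\xi$ through the Fourier transform. By (\ref{kernel}), $W\cK_Y$ and $\cK_YW$ have norm $O(N\,l(Y))$. By interpolation, so does $W^{1/2}\cK_YW^{1/2}$. Hence the part of (\ref{diag}) with $|Y|\ge N^{-20}$ is
$$\lesssim N\log N\prod_{j=1,2}\Big(\int_{\R^2}\int_\R\frac{|Z_{j,p}(t,\sigma+x_p)|^2}{M^{-1}+|\sigma|}\,d\sigma\,dp\Big)^{1/2}.$$
Multiply by $w^2$, integrate and use Cauchy-Schwarz. For $|\sigma|\le N^{10}$, apply (\ref{Mor}) for each $p$ and $\sigma$. For $|\sigma|>N^{10}$, bound the denominator below by $N^{10}$ and use (\ref{boot}). In view of (\ref{plane}), the total is $O(K^{2r}N^{-3}\log^2N)$.

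By (\ref{kernel}) and H\"older's inequality, the part of (\ref{diag}) with $|Y|<N^{-20}$ is $O(N^{-8})\prod_j\|h_j\|_{L^2_\xi L^4_Y}$. These norms do not depend on $(x,y)$. For fixed $\xi$, $h_j$ evolves by the planar Schr\"odinger group at time $t\xi$, up to a unimodular factor and a translation. By Strichartz's inequality the norms are therefore $O(1)$ in $L^4_t$. So this part contributes $O(K^{2r}N^{-8})$.
\end{proof}

\begin{prop}\label{hl}
Let $a$ be an $L'$-weight, let $N\ge\Gamma L'$, and let $z_1$ have spectrum in $N/2\le|\xi|\le2N$. Then
$$\Big|\iint_IP_{\le L'/16}(aw)\,z_1z_2\Big|\lesssim K^rN^{-\frac32+2\epsilon}\|z_1\|_{X_{b_-}}\|z_2\|_{X_{b_-}}.$$
\end{prop}

\begin{proof}
Only the frequencies $N/4\le|\xi|\le4N$ of $z_2$ contribute. By (\ref{crude}) and (\ref{boot}), the estimate holds with the constant $K^rN$ and the norms $X_{2/5}$. By interpolation and (\ref{theta}), it suffices to prove it with the constant $K^rN^{-3/2+\epsilon}$ and the norms $X_{b_+}$.

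The part $P_{\le N^{-10}}(aw)$ is covered by (\ref{crude}). There are $O(\log N)$ other dyadic pieces. After a conjugation, it is thus enough to show
\begin{equation}\label{goal}
\Big|\iint_Iaw\,P_M(z_1\bar z_2)\Big|\lesssim K^rN^{-\frac32+\frac\epsilon2}
\end{equation}
for $N^{-10}<M\le L'/16$, where the $z_j$ have spectra in $[N/4,4N]$ and $\|z_j\|_{X_{b_+}}=1$.

Let $\Theta_0=\max\{1,c_0M^2N^3\}$. Split each $z_j$ into the modulation ranges $|\nu|\le\Theta_0$ and $\Theta/2<|\nu|\le\Theta$, where $\Theta=2\Theta_0,4\Theta_0,\dots$. Group the products according to the larger of the two values of $\Theta$. The group with $\Theta=\Theta_0>1$ falls under (R). In every other group we split the product by means of the multipliers $m$ and $1-m$ of (N). In such a group $\Theta\gtrsim M^2N^3$, and one factor has $L^2$ norm $O(\Theta^{-b_+})$.

\cir{Nearby slopes: the multiplier $1-m$.} Decompose the slopes into squares $Q$ of side $q_0$. Only squares at distance $O(q_0)$ interact. The multiplier can then be removed by writing it as an average of products $e^{iY\cdot p_1}e^{-iY\cdot p_2}$. Let $g=P_M(aw)$ and let $z_Q$ have slopes in $Q$. By (\ref{plane}), Minkowski's inequality, (\ref{Mor}) and (\ref{transfer}),
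$$\|g\,z_Q\|_{L^2(I\times\R^3)}\lesssim|Q|^{1/2}\cdot N\cdot K^rN^{-2}\|z_Q\|_{X_{b_+}}.$$
Put the factor of modulation $\Theta$ in $L^2$, and sum over $Q$ by Cauchy-Schwarz. The contribution is
$$\lesssim K^rq_0N^{-1}\Theta^{-b_+}\lesssim K^r\big(M\Theta^{-\frac12}+M^{\frac12}N^{-2}\big)\Theta^{\frac12-b_+}\lesssim K^rN^{-\frac32}\Theta^{\frac12-b_+}.$$
This is summable in $\Theta$.

\cir{The remaining terms.} By (\ref{transfer}), which provides the summable factor $\Theta^{1/2-b_+}$ in (N), and by density, it suffices to bound $\iint_IawF$ with $F$ as in Proposition \ref{nf}. The function $a\Phi$ has spectrum in $|\xi|\le L'/4$. So (\ref{ident}) and the equation for $w$ give
$$\iint_IawF=\Big[\int aw\Phi\Big]_{\partial I}+\iint_Iaw\Phi+\mathcal B(w,\Phi)-\frac12\iint_Iu^2\,\partial_x(a\Phi).$$
The first three terms satisfy (\ref{goal}), by (\ref{boot}), (\ref{mult}) and Propositions \ref{mor} and \ref{nf}.

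In the last term write $u^2=w^2+(u^2-w^2)$. We have $|a_x|\lesssim K$, and $\partial_x\Phi$ is $M$ times an average of translates of $\Phi$. Proposition \ref{nf} also applies to these translates, so
$$\iint_Iw^2|\partial_x(a\Phi)|\lesssim K^{1+2r}N^{-3+\frac\epsilon2}\lesssim K^rN^{-\frac32+\frac\epsilon2}.$$
In $u^2-w^2=(u-w)(u+w)$, only products $u_{N_1}u_{N_2}$ with $N_1\sim N_2$ and $N_j>L$ contribute. On each $I'$ we use (\ref{trilin}), (A), and the bound $\|1_{I'}\partial_x(a\Phi)\|_{X_{b_-}}\lesssim KN^{-3/2+\epsilon/2}$ from (\ref{mult}). The sum over $I'$ is
$$\lesssim K^{1+\epsilon}N^{-\frac32+\frac\epsilon2}\sum_{N_1>L}N_1^{2r-\frac32+\epsilon}\lesssim K^{r-\delta+2\epsilon}N^{-\frac32+\frac\epsilon2}.$$
This proves (\ref{goal}).
\end{proof}

\noindent{\em Proof of Theorem \ref{apriori}.}

\bul{The first scale.} Let $\tau_0=K^{-500/\epsilon}$ and $t_0\in I$, with $|I|\le\tau_0$. We have $\|u(t_0)\|_{H^{-r,0}}\lesssim K^r$ and $|I|^{\epsilon/100}\la\alpha\ra^{3/2}\le K^{-2}$. The contraction argument of Proposition \ref{local} therefore gives
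$$\|u-S(t-t_0)u(t_0)\|_{X^{-r,0}_{b_+}(I)}\lesssim K^{2r-2}\le1.$$
With (\ref{boot}), this proves (A) for $N>\kappa$ and $\|u_{\le\kappa}\|_{X_{b_+}(I)}\lesssim K^r$. Then (B) follows from (\ref{mult}) and (\ref{trilin}). So $\cP(\kappa,\tau_0)$ holds.

\bul{The induction step.} Assume $\cP(L,\tau)$, put $L''=\Gamma^2L$, and keep the notation $L',w,I,I'$. Let $N>L''$. For an $L''$-weight $a$, inspection of the spectra shows that
$$a\,u_{\le L''}=P_{\le L'/16}(aw)+(1-P_{\le L'/16})\Big(a\sum_{L<N_1\le L''}u_{N_1}\Big).$$
The first term is covered by Proposition \ref{hl}. By (A) and (\ref{mult}) on each $I'$, the second term times $1_I$ has $X_{b_-}$ norm $O(K^{r+\epsilon})$, so (\ref{trilin}) applies to it. This proves (B) on $I$ with the threshold $L''$.

For (A), note first that summation over $I'$ gives
\begin{equation}\label{glue}
\|1_Iu_{N_1}\|_{X_{b_-}}\lesssim K^\epsilon N_1^r\qquad(N_1>L).
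\end{equation}
With $u^\flat=u_{\le L}$ and $u^\sharp=u-u^\flat$, we have $\cL u_N=-\frac12\partial_xP_N\big(2u^\flat u^\sharp+(u^\sharp)^2\big)$. For the first product use duality and the estimate (B) just proved, since $u^\flat=P_{\le L}u_{\le L''}$. For the second use (\ref{trilin}), applying (\ref{glue}) to the factor of lower frequency. We obtain
\begin{equation}\label{star}
\|1_I\cL u_N\|_{X_{-b_-}}\lesssim N^{2\epsilon-\delta}\sum_{N_1\ge N/8}\frac N{N_1}\|1_Iu_{N_1}\|_{X_{b_-}}.
\end{equation}
Another use of (\ref{glue}) gives
\begin{equation}\label{gain}
\|1_I\cL u_N\|_{X_{-b_-}}\lesssim N^{r-\delta+3\epsilon}\le N^{r-\delta/2}.
\end{equation}
Now Proposition \ref{lin} and (\ref{boot}) give (A) on $I$. Hence $\cP(\Gamma^2L,K^\epsilon\tau)$ holds.

\bul{Closing the estimate.} The number $J$ of steps is independent of $K$, and $K^{J\epsilon}\tau_0\ge1$. So we reach $\cP(K/\Gamma,1)$, and (\ref{star}) and (\ref{gain}) hold on $[0,T]$ for $N>K/\Gamma$. Proposition \ref{mor} with $L'=K$, together with (\ref{gain}), gives
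$$\|u_{\le K}(t)\|_2^2\le\|\phi_{\le K}\|_2^2+CK^{2r-\delta/2},\qquad\|u_N(t)\|_2\le\|\phi_N\|_2+CN^{r-\delta/2}\quad(N>K).$$
Thus $\|u(t)\|_{(K)}\le1+CK^{-\delta/4}\le2$ for large $K_0$. This closes the continuity argument.

Finally, put $d_N=N^s\|u_N\|_{X_{b_+}([0,T])}$. The sequence $(d_N)_{N>K}$ is square summable because $u$ is regular. By (\ref{star}),
$$d_N\lesssim N^s\|\phi_N\|_2+K^{-\delta/2}\sum_{N_1\ge N/8}(N/N_1)^{1+s}d_{N_1}\qquad(N>K).$$
The kernel is bounded on $\ell^2$, since $1+s>0$. By (A), the terms with $N_1\le K$ have $d_{N_1}\lesssim K^{s+r}$. For large $K_0$ the other terms can be absorbed into the left side, and (\ref{high}) follows.
\hspace*{\fill}$\rule{1.2ex}{1.4ex}$

\section{Proof of Theorem \ref{main}}

\noindent$\bullet$\quad{\bf Growth of regular solutions.}\quad Write $s=s_1$ and $r_0=\max\{0,-s\}$, and choose $r\in(r_0,1/2)$. Constants may now depend on $\alpha$, $s$, $r$ and $\|\phi\|_{H^{s,0}}$. Let $u$ be a regular solution on $[0,T]$, and let $\lambda\ge1$ be the least dyadic number with $\lambda^5\ge T$.

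The function $u^\lambda$ in (\ref{scale}) lives on a time interval of length at most $1$, and $\|P_{\lambda N}u^\lambda(t)\|_2=\lambda^{1/2}\|u_N(\lambda^5t)\|_2$. For dyadic $H\ge1$ it follows that
$$\|u^\lambda(0)\|_{(\lambda H)}=\lambda^\delta\|\phi\|_{(H)}\lesssim\lambda^\delta H^{r_0-r}.$$
We can therefore choose $H\sim\lambda^{\delta/(r-r_0)}$ so that this norm is at most $1$ and $H\ge K_0\la\alpha\ra^{1/2}$. Then $K=\lambda H\ge K_0\la\alpha\lambda^2\ra^{1/2}$, and Theorem \ref{apriori} applies to $u^\lambda$. Scaling back, we find for $0\le t\le T$ that
$$\|u_{\le H}(t)\|_2\le2H^r,\qquad\sum_{N>H}N^{2s}\|u_N(t)\|_2^2\lesssim1+H^{2(s+r)}.$$
Consequently
$$\|u(t)\|_{H^{s,0}}\lesssim H^{|s|+1}\lesssim\la T\ra^{\frac{(|s|+1)\delta}{5(r-r_0)}}.$$
The exponent tends to $0$ as $r\to1/2$. The symmetry $(t,x)\mapsto(-t,-x)$ gives the same bound for negative times.

\bul{Global well-posedness.} Approximate $\phi$ in $H^{s_1,0}$ by real $\phi_n$ with $\hat\phi_n\in C_0^\infty(\{\xi\ne0\})$. By Proposition \ref{local} and the bound just proved, the corresponding solutions are regular and global. They satisfy (ii) uniformly in $n$. On a bounded time interval, the local theory in $H^{s_1,0}$ can thus be iterated with a uniform time step. The approximations converge to a solution with data $\phi$, and this solution satisfies (ii). By Proposition \ref{local} it stays in $H^{s_1,s_2}$ and is unique. The flow map is a finite composition of analytic local maps. This proves (i) and (ii).

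\bul{Sharpness.} A $C^2$ extension would imply
$$\sup_{|t|\le T}\Big\|\int_0^tS(t-t')\partial_x\big(S(t')\phi\big)^2dt'\Big\|_{H^{s,0}}\lesssim\|\phi\|^2_{H^{s,0}}$$
for all real $\phi\in L^2$. For large $N$ take $\hat\phi=1_D+1_{-D}$, where $D=[N,2N]\times[-N^3,N^3]^2$. The right side is $\sim N^{2s+7}$. Only $D+D$ contributes to the output frequencies in $[5N/2,7N/2]\times[-N^3,N^3]^2$, and there $|R|\lesssim N^5$. At time $t=cN^{-5}$, with $c$ small, the Fourier transform of the integral therefore has modulus $\gtrsim tN\cdot N^7\sim N^3$ on that set. Hence $N^{s+13/2}\lesssim N^{2s+7}$, which forces $s\ge-1/2$. This proves (iii).

\end{document}
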